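\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tB}{\widetilde B}
\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dlog}{dlog}

\title[Factorizations and Class Groups without Mutation]{Factorizations and Class Groups of Cluster Algebras without Mutation}
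\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pompili and Smertnig showed how to compute the class group, decide factoriality, and find all factorizations of an element in a cluster algebra on which the Banff algorithm terminates.
We remove both the Banff hypothesis and the Banff algorithm.
For every cluster algebra of geometric type over a number field that equals its upper cluster algebra, membership of a densely written Laurent polynomial is decidable in polynomial time from the initial exchange matrix, and all factorizations can be found without a single mutation.
Deciding whether an element is reducible is NP-complete.
For locally acyclic cluster algebras we also decide factoriality and compute the class group without mutation.
Over general ground rings, the three problems are solvable for every finitely generated cluster algebra that equals its upper cluster algebra.
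\end{abstract}

\maketitle

\section{Introduction}

To factor an element of a cluster algebra, one has to know which Laurent polynomials belong to the algebra.
To determine the class group, one has to know the height-one primes.
When the exchange matrix does not have full rank, both can depend on seeds that lie far from the given one.

The study of factoriality for cluster algebras began with Geiss, Leclerc, and Schr\"oer \cite{GLS13}.
Closed formulas for the class group are available in two situations where a few explicit mutations suffice: for acyclic seeds \cite{GELS19} and for upper cluster algebras of full rank \cite{CKQ22,Pom25}.
Matherne and Muller \cite{MM15} showed how to compute presentations of totally coprime upper cluster algebras.

Pompili and Smertnig \cite[Theorem 1.1]{PS26} went beyond these cases.
For a seed with the Banff property, they gave algorithms that compute the class group, decide factoriality, and list the factorizations of an element.
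Each of them begins with Muller's Banff algorithm \cite{Mul13}, a search through mutation classes whose complexity is left as an open question in \cite[\S7.3]{PS26}.
Banff cluster algebras are locally acyclic, and locally acyclic cluster algebras are finitely generated and equal to their upper cluster algebras \cite{Mul13,Mul14}.

We show that the search is unnecessary, and that for computing factorizations the equality with the upper cluster algebra is all one needs.
Let $\tB$ be an $m\times n$ extended exchange matrix with skew-symmetrizable principal part and no zero column.
Let $A$ and $U$ be its cluster algebra and upper cluster algebra, with the frozen variables inverted.
A Laurent polynomial in the initial variables has \defit{degree at most} $d\ge1$ if its exponents lie in $[-d,d]^m$.
Written densely, it then has $(2d+1)^m$ coefficients.
If $A$ is finitely generated, let $\gamma=\gamma(A)\ge 1$ be the least $d$ such that $A$ is generated by elements of degree at most $d$.

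\begin{theorem}\label{t:main}
Let $K$ be a number field, and suppose that $A=U$ over $K$.
There are algorithms that receive $K$ and $\tB$, perform no mutations, and do the following.
\begin{enumerate}
\item Given a Laurent polynomial $f$ of degree at most $d$, decide whether $f\in A$, in time polynomial in $(2d+1)^m$.
\item Given $0\ne f\in A$ of degree at most $d$, compute all factorizations of $f$ into atoms of $A$. The time is polynomial in $(2d+1)^m$, in the number $\tau(f)$ of non-associated divisors of $f$ in the Laurent polynomial ring, and in the number of factorizations.
\item If $A$ is locally acyclic, decide whether $A$ is factorial, in time polynomial in $(2\gamma+1)^m$. The number $\gamma$ need not be known.
\item If $A$ is finitely generated and some $d\ge\gamma$ is given, compute $\Cl(A)$ in time $(2md)^{O(m^2)}$.
\end{enumerate}
If $A$ is locally acyclic, then $\gamma$ itself can be computed without mutations.
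\end{theorem}

Running times are bit complexities, up to a factor polynomial in the length of the input.
In (2)--(4) we do not count the cost of factoring Laurent polynomials over $K$, which is polynomial for a fixed number of variables \cite{Len87}.
Part (1) involves no factoring at all.
Unless $\mathrm P=\mathrm{NP}$, the bound in (1) does not extend to recognizing atoms, even in rank one (Proposition~\ref{p:hard}).

If one gives up the bounds, the Banff hypothesis can be weakened over all ground rings, in any characteristic.
We use the notions of computability from \cite[\S4]{PS26}.

\begin{theorem}\label{t:general}
Let $D$ be a domain and $\bP$ a computable semifield such that $D\bP$ is a computable Krull domain with splitting algorithm.
Let $A$ be a cluster algebra over $D$ with coefficients in $\bP$, given by an arbitrary seed.
If $A=U$ and $A$ is finitely generated over $D\bP$, then there are algorithms to compute $\Cl(A)$, to decide whether $A$ is factorial, and to compute all factorizations of a nonzero element.
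\end{theorem}

The idea behind Theorem~\ref{t:main} is to deform the exchange relations by one parameter $t$.
For the deformed pattern, the initial cluster and its $n$ neighbours determine the upper cluster algebra.
This is the Starfish Lemma \cite{BFZ05}, and its use for general coefficients goes back to Gross, Hacking, and Keel \cite{GHK15}.
Every element of $A$ extends to the deformation, and the essential point is that it extends \emph{without acquiring larger exponents}.
We deduce this from the valuative independence of theta functions, proved by Cheung, Magee, Mandel, and Muller \cite{CMMM25}.
Membership thereby becomes a linear system of polynomial size (Section~\ref{s:deform}), and the algorithm never computes a theta function.
Sections~\ref{s:fact} and~\ref{s:factorial} build on this test.
In Section~\ref{s:class} we show that every height-one prime is given by an explicit formula in the initial seed, and we read these primes off from generators.

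Our results fall short of the ideal statement in one respect.
We do not bound $\gamma$ in terms of $\tB$, so the running times for factoriality and for the class group are not bounded in terms of the exchange matrix alone.
We also give no explicit bound for the step that computes $\gamma$.

\section{Preliminaries}

Except in Subsection~\ref{ss:general}, all fields have characteristic zero.
We write $[1,n]=\{1,\dots,n\}$, use multi-index notation, and apply $[a]_+=\max(a,0)$ to vectors entrywise.

\subsection{Seeds}
The initial extended cluster is $x=(x_1,\dots,x_m)$, of which $x_1,\dots,x_n$ are mutable.
Put $x_*=x_1\cdots x_n$.

Let $L$ be a field and $\eta\in(L^\times)^n$.
Adjoin principal coefficients $y_1,\dots,y_n$ to $\tB$ and specialize $y$ to $\eta$.
This gives a pattern of seeds over $L$, and $\eta=(1,\dots,1)$ gives the pattern of $A$.
At a seed $s$ with extended cluster $z$, let $(b_k,c_k)\in\bZ^m\times\bZ^n$ be the columns of the mutated matrix with principal coefficients.
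They are linearly independent \cite[Lemma 3.2]{BFZ05}.
Also $b_k\neq0$, since mutation creates no zero column.
We write $b_{jk}$ for the $j$-th entry of $b_k$.
The exchange relations are
\[
z_kz_k'=E_k=M_k(1+\hat y_k),\qquad \hat y_k=\eta^{c_k}z^{b_k},\quad M_k=\eta^{[-c_k]_+}z^{[-b_k]_+}.
\]
Each $E_k$ is a squarefree nonunit of the Laurent polynomial ring $L[s]:=L[z^{\pm1}]$, and it does not involve $z_k$.
Under mutation at $k$ one has, by \cite[Proposition 3.9]{FZ07},
\begin{equation}\label{e:y}
\hat y_j'=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\qquad(j\ne k).
\end{equation}
Expanding $f\in L[s]$ in powers of $z_k$ gives
\begin{equation}\label{e:expand}
f=\sum_a f_az_k^a=\sum_a f_aE_k^a\,(z_k')^{-a}.
\end{equation}
Hence $f\in L[\mu_ks]$ if and only if $E_k^{j}$ divides $f_{-j}$ for all $j\ge1$.
In particular, a monomial in $U$ has nonnegative exponents at the mutable variables.
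So the units of $A$ and of $U$ are the nonzero scalar multiples of monomials in the frozen variables.

\subsection{Cluster Valuations}
Let $\cD(s)$ be the set of valuations $\ord_\pi$, where $\pi$ is an irreducible element of $L[s]$.
A normalized discrete valuation over $L$ lies in $\cD(s)$ if and only if all $z_l$ have value $0$ and their residues generate a field of transcendence degree $m-1$.
A \defit{cluster valuation} is an element of some $\cD(s)$.
The ring $U$ is the intersection of the corresponding valuation rings.
Each $L[s]$ is a localization of $U$, so distinct cluster valuations define distinct height-one primes of $U$.
If $U$ is a Krull domain, every height-one prime arises in this way \cite[Lemma 3.2]{PS26}.

The elements of $\cD(\mu_ks)\setminus\cD(s)$ correspond to the irreducible factors $\pi$ of $E_k$.
By \eqref{e:expand} they are given by
\begin{equation}\label{e:vk}
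v_{k,\pi}\Big(\sum_a f_az_k^a\Big)=\min_a\,(a+\ord_\pi f_a).
\end{equation}
Put $\cS(s)=\cD(s)\cup\bigcup_k\cD(\mu_ks)$.

Following \cite{GELS19}, call indices $j\ne k$ \defit{partners} at $s$ if $E_j$ and $E_k$ have a common irreducible factor in $L[s]$.
The Newton polytope of such a factor is a segment parallel to both $b_j$ and $b_k$.
So these columns are proportional, and $b_{jk}=b_{kj}=0$.
Neither $E_j$ nor $E_k$ involves $z_j$ or $z_k$, and mutation at $k$ changes neither polynomial.
Therefore $k$ has the same partners at $s$ and at $\mu_ks$.

The next lemma is a variant of the argument for the Starfish Lemma in \cite{BFZ05} and \cite[\S3]{GHK15}.
We include a proof because we impose a condition on one index only.

\begin{lemma}\label{l:star}
If $k$ has no partner at $s$, then $\cS(\mu_ks)=\cS(s)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $v=v_{j,\pi}$ with $j\ne k$ lies in $\cD(\mu_j\mu_ks)$.
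We have $v(z_j)=1$, and $v(z_j')=v(z_l)=0$ for $l\ne j$.
The residues of the $z_l$ with $l\ne j$ generate a field $\kappa$ of transcendence degree $m-2$, and the residue of $z_j'$ is transcendental over $\kappa$.

If $b_{jk}=0$, then $v(E_k)=0$ because $\pi\nmid E_k$.
If $b_{jk}\ne0$, then $v(E_k)=0$ because exactly one term of $E_k$ is divisible by $z_j$.
Thus $v(z_k')=0$, and replacing $z_k$ by $z_k'$ does not change $\kappa$.

Let $z_j''$ be the variable obtained by mutating $\mu_ks$ at $j$.
It remains to show that $z_j''$ has value $0$ and a residue transcendental over $\kappa$.
If $b_{jk}=0$, then $z_j''=z_j'$.
Otherwise $b_{jk}$ and $b_{kj}$ have opposite signs, and \eqref{e:y} reads $\hat y_j'=\hat y_j(1+\varepsilon)^{-b_{kj}}$.
Here $\varepsilon=\hat y_k^{\pm1}$ is $z_j^{|b_{jk}|}$ times a scalar multiple of a monomial in the other $z_l$.
Hence
\[
z_j''=\frac{M_j'(1+\hat y_j')}{z_j}=\frac{M_j'}{M_j}\,z_j'+M_j'\,\hat y_j\,\frac{(1+\varepsilon)^{-b_{kj}}-1}{z_j}.
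\]
The factor $M_j'/M_j$ has residue in $\kappa^\times$.
The last summand has nonnegative value and residue in $\kappa$.
The claim follows.
\end{proof}

\subsection{Theta Functions}
For $u\in\bR^m$ and a Laurent polynomial $f\ne0$, let $\val_u(f)$ be the minimum of $u\cdot a$ over the exponents $a$ of $f$.
We use the following results.
Parts (i) and (ii) are due to Gross, Hacking, Keel, and Kontsevich \cite[Theorem 0.3]{GHKK18}.
Part (iii) is \cite[Theorems 1.1(1) and 1.4]{CMMM25}, for the specialization $y=1$.

\begin{theorem}\label{t:theta}
There is a family of Laurent polynomials $\vartheta_g(x,y)$, indexed by a subset of $\bZ^m$, with the following properties.
\begin{enumerate}
\item[(i)] Each $\vartheta_g$ is a Laurent polynomial with nonnegative integer coefficients in every cluster of the pattern with principal coefficients.
\item[(ii)] The $\bZ[y^{\pm1}]$-span of the $\vartheta_g$ is a ring. It contains the cluster variables of that pattern, the frozen variables, and the inverses of the latter.
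\item[(iii)] For every $u\in\bZ^m$ and every finite sum with nonzero rational coefficients $\lambda_g$,
\[
\val_u\Big(\sum_g\lambda_g\vartheta_g(x,1)\Big)=\min_g\,\val_u\big(\vartheta_g(x,1)\big).
\]
\end{enumerate}
\end{theorem}

\section{Deforming the Exchange Relations}\label{s:deform}

In this section $A$ and $U$ are taken over $\bQ$, and we do not assume $A=U$.
Let $\cO=\bQ[t]_{(t)}$ and $\eta_k=1+kt$ for $k\in[1,n]$.
A \defit{box} $\Lambda\subset\bZ^m$ is a product of finite intervals.
We identify $\bQ^\Lambda$ and $\cO^\Lambda$ with the sets of Laurent polynomials whose exponents lie in $\Lambda$.

Call $F\in\cO^\Lambda$ \defit{admissible} if, for all $k\in[1,n]$ and $j\ge1$, the coefficient of $x_k^{-j}$ in $F$ is divisible by $(1+\eta_kx^{b_k})^j$ in $\bQ(t)[x^{\pm1}]$.
Here $b_k$ is the $k$-th column of $\tB$.
Define
\[
V_\Lambda=\{\,F|_{t=0}: F\in\cO^\Lambda\text{ admissible}\,\}\subseteq\bQ^\Lambda .
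\]

\begin{theorem}\label{t:sandwich}
For every box $\Lambda$ we have $A\cap\bQ^\Lambda\subseteq V_\Lambda\subseteq U$.
\end{theorem}

\begin{proof}
Let $0\ne f\in A\cap\bQ^\Lambda$.
By Theorem~\ref{t:theta}(ii) we can write $f=\sum_g\lambda_g\vartheta_g(x,1)$ with finitely many nonzero $\lambda_g\in\bQ$.
Part (iii), applied to the coordinate vectors and their negatives, shows that each of these $\vartheta_g(x,1)$ has its exponents in $\Lambda$.
By positivity no terms cancel on setting $y=1$, so the $x$-exponents of $\vartheta_g(x,y)$ also lie in $\Lambda$.
Therefore
\[
F=\sum_g\lambda_g\vartheta_g(x,\eta)
\]
lies in $\cO^\Lambda$.
It is admissible by (i) and \eqref{e:expand}, and $F|_{t=0}=f$.

For the second inclusion, consider the pattern over $L=\bQ(t)$ defined by $\eta$.
We claim that no seed has partners.
Suppose that $E_j$ and $E_k$ have a common factor $\pi$.
Then $pb_j=qb_k$ for nonzero integers $p$ and $q$.
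Modulo $\pi$ we have $\hat y_j=\hat y_k=-1$, so the scalar $\hat y_j^p\hat y_k^{-q}=\eta^{pc_j-qc_k}$ equals $\pm1$.
The $\eta_i$ are pairwise non-associated primes of $\bQ[t]$, so $pc_j=qc_k$.
This contradicts the linear independence of the columns $(b_j,c_j)$ and $(b_k,c_k)$.

By Lemma~\ref{l:star}, the set $\cS(s)$ is now independent of $s$.
An admissible $F$ is Laurent in the initial cluster and in its neighbours, so it lies in $L[s]$ for every seed $s$.

We show by induction along mutations that the expansion of $F$ at each seed has coefficients in $\cO$, and that it reduces at $t=0$ to an expansion of $F|_{t=0}$ in the corresponding undeformed cluster.
Both coefficients of $E_k$ are units of $\cO$, and $E_k$ reduces to the undeformed exchange polynomial.
So, by Gauss's Lemma, the Laurent polynomials $F_aE_k^a$ in \eqref{e:expand} have coefficients in $\cO$ if the $F_a$ do.
Reducing \eqref{e:expand} modulo $t$ completes the induction.
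Hence $F|_{t=0}\in U$.
\end{proof}

\begin{proposition}\label{p:linear}
A basis of $V_\Lambda$ can be computed in time polynomial in $N=|\Lambda|$ and in the binary lengths of $\tB$ and of the corners of $\Lambda$.
\end{proposition}

\begin{proof}
Write $F=\sum_{a\in\Lambda}F_ax^a$ and fix $k$.
The cosets of $\bZ b_k$ partition $\Lambda$ into strings $a,a+b_k,\dots,a+(p-1)b_k$.
On each string the $k$-th coordinate is constant.
Admissibility at $k$ says that, for each string with $j:=-a_k\ge1$, the polynomial $\sum_lF_{a+lb_k}Y^l$ vanishes to order at least $j$ at $Y=-1/\eta_k$.
Equivalently,
\[
\sum_{l=0}^{p-1}\binom le(-\eta_k)^{p-1-l}F_{a+lb_k}=0\qquad\text{for }0\le e<\min(j,p).
\]
So $F$ is admissible if and only if $MF=0$, for an explicit matrix $M$ over $\bZ[t]$ with $N$ columns and at most $nN$ rows.
Its entries have degree less than $N$ and coefficients of absolute value at most $(2n+2)^N$.

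We claim that
\begin{equation}\label{e:trunc}
V_\Lambda=\{\,F|_{t=0}:F\in\cO^\Lambda,\ MF\equiv0 \bmod t^{N^2+1}\,\}.
\end{equation}
To see this, bring $M$ into Smith normal form over $\cO$, with nonzero diagonal entries $t^{e_1},\dots,t^{e_\rho}$.
Their product divides a nonzero minor of $M$, so $e_i\le N^2$.
In the new coordinates, the congruence forces the first $\rho$ coordinates of $F$ to be divisible by $t$.
Replacing them by $0$ gives an exact solution with the same value at $t=0$.
This proves \eqref{e:trunc}.

The congruence is a linear system over $\bQ$ in the first $N^2+1$ Taylor coefficients of the $F_a$.
It has polynomial size, and it is solved in polynomial time by Gaussian elimination \cite[Chapter 3]{Sch86}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
The algebras over $K$ arise from those over $\bQ$ by extension of scalars.
Thus $A=U$ also holds over $\bQ$, and by Theorem~\ref{t:sandwich} the elements of $A$ with exponents in $\Lambda$ form the space $K\otimes V_\Lambda$.
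Take for $\Lambda$ the smallest box containing the exponents of $f$, and apply Proposition~\ref{p:linear}.
\end{proof}

\begin{example}\label{ex:A3}
Take type $A_3$ with $b_1=(0,-1,0)$, $b_2=(1,0,-1)$, and $b_3=(0,1,0)$.
The element $h=(1+x_2)/(x_1x_3)$ is Laurent in the initial cluster and in its three neighbours.
An admissible $F=(\alpha+\beta x_2)/(x_1x_3)$ must vanish at both $x_2=-\eta_1$ and $x_2=-1/\eta_3$, so $F=0$.
Hence $h\notin A$.
In contrast, $(1+x_2)h$ is the value at $t=0$ of the admissible element $(\eta_1+x_2)(1+\eta_3x_2)/(x_1x_3)$.
\end{example}

\section{Computing Factorizations}\label{s:fact}

From now until Subsection~\ref{ss:general}, the ground field is a number field $K$ and $A=U$.

\subsection{The Algorithm}
We need neither the class group nor the Krull property.

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Factor $f=\lambda x^a\prod_jp_j^{m_j}$, where $\lambda\in K^\times$ and the $p_j$ are pairwise non-associated irreducible polynomials that are not divisible by any variable.
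Then $\tau(f)=\prod_j(m_j+1)$.
Up to a unit of $A$, every divisor of $f$ in $A$ has a unique expression
\[
g=x_1^{\alpha_1}\cdots x_n^{\alpha_n}\prod_jp_j^{e_j},\qquad 0\le e_j\le m_j .
\]
The number $\alpha_k$ is the least exponent of $x_k$ in $g$.
Since $g$ divides $f$, its Newton polytope has width at most $2d$ in every coordinate direction.
If $\alpha_k<0$, then $E_k^{-\alpha_k}$ divides a nonzero coefficient of $g$.
As $b_k\ne0$, this gives $\alpha_k\ge-2d$.
The same bound for $f/g$ gives $\alpha_k\le a_k+2d\le3d$.

Hence there are at most $\tau(f)(5d+1)^n$ candidates $(\alpha,e)$.
For each of them, test $g\in A$ and $f/g\in A$ by Proposition~\ref{p:linear}, using boxes with at most $(2d+1)^m$ points.
This yields the set $\Delta$ of vectors $(\alpha,e)$ of the divisors of $f$ in $A$.

The atoms $q_1,\dots,q_r$ dividing $f$ are the nonzero elements of $\Delta$ that are not sums of two nonzero elements of $\Delta$.
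For $g\in\Delta$ and $0\le i\le r$, record whether $g$ is a sum of atoms from $\{q_1,\dots,q_i\}$.
For $i\ge1$, this holds if and only if it holds for $(g,i-1)$, or $g-q_i\in\Delta$ and it holds for $(g-q_i,i)$.
The recursion is well-founded, because divisibility partially orders $\Delta$.
Tracing the table back from $f$ lists every factorization exactly once and meets no dead ends.
The time per factorization is polynomial in $|\Delta|$.
\end{proof}

\subsection{A Lower Bound}
The number $\tau(f)$ can be exponential in $d$.
Unless $\mathrm P=\mathrm{NP}$, it cannot be removed from the bound in Theorem~\ref{t:main}(2).
Indeed, an atom has only one factorization, so a bound without $\tau(f)$ would recognize atoms in polynomial time.

\begin{proposition}\label{p:hard}
The following problem is NP-complete.
The input is a number field $K$, a matrix $\tB$ with $n=1$ and $m=2$, and a densely written element $f\in A$ together with its factorization in $K[x^{\pm1}]$.
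The question is whether $f$ is a product of two nonunits of $A$.
\end{proposition}

\begin{proof}
A vector $(\alpha,e)$ as above is a certificate, and it can be checked in polynomial time.

For hardness we reduce from monotone one-in-three satisfiability \cite{Sch78}, \cite[Problem LO4]{GJ79}.
An instance consists of three-element sets $C_1,\dots,C_r$ with union $[1,l]$.
One asks for a set $J\subseteq[1,l]$ with $|J\cap C_i|=1$ for all $i$.
Repeating some sets, we may assume that $r$ is a power of $2$.

Take $K=\bQ[T]/(T^r+1)$ and $\tB=(0,r)^{\mathsf T}$.
Then $E_1=1+x_2^r=\prod_{i=1}^r(x_2-\zeta_i)$ with distinct $\zeta_i\in K$.
A Laurent polynomial lies in $A$ if and only if all the valuations $v_i=v_{1,\,x_2-\zeta_i}$ are nonnegative on it.
Put
\[
p_j=x_1+j\prod_{i:\,j\in C_i}(x_2-\zeta_i),\qquad f=x_1^{-3}p_1\cdots p_l .
\]
The $p_j$ are irreducible and pairwise non-associated, and $f$ can be written down in polynomial time.
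By \eqref{e:vk}, the value $v_i(p_j)$ is $1$ if $j\in C_i$ and $0$ otherwise.
So $v_i(f)=0$ for all $i$.

It follows that $x_1^{-c}\prod_{j\in J}p_j$ is a divisor of $f$ in $A$ if and only if $|J\cap C_i|=c$ for all $i$.
The values $c=0$ and $c=3$ give the trivial divisors.
For $c=1$ the set $J$ solves the instance, and for $c=2$ its complement does.
\end{proof}

\section{Factoriality}\label{s:factorial}

Call a finite set of Laurent polynomials \defit{surrounding} if $0$ lies in the interior of the convex hull of all their exponents.

\begin{lemma}\label{l:surround}
If $A$ is locally acyclic, every finite generating set of $A$ is surrounding.
\end{lemma}

\begin{proof}
Otherwise there is $0\ne u\in\bR^m$ with $\val_u\ge0$ on $A$.
The prime ideal on which $\val_u$ is positive survives in some isolated cluster localization.
This localization is obtained from a seed with extended cluster $z$ by freezing a set of variables.
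All of these variables, and all originally frozen ones, have value $0$.
For each remaining index $k$, the polynomial $E_k$ involves only such variables.

Cluster variables are subtraction-free expressions in $x$, and on such expressions $\val_u$ turns sums into minima.
So $\val_u(z_k)+\val_u(z_k')=0$, and both values vanish.
Thus all entries of $z$ have value $0$.
Mutating back to the initial seed gives $u=0$, a contradiction.
\end{proof}

Let $\Gamma$ be the space of all $\delta\in\bR^m$ that vanish at the frozen indices and are orthogonal to the columns of $\tB$.
Each $\delta\in\Gamma$ defines a grading with $\deg x_i=\delta_i$, in which all cluster variables are homogeneous.
Starting from any other seed produces the same gradings.
An element is \defit{homogeneous} if it is so for every $\delta\in\Gamma$.
The homogeneous components of an element of $A$ lie in $A$.

Let $s_0$ be the initial seed.
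Suppose that its exchange polynomials are irreducible and pairwise non-associated in $K[s_0]$.
Then $\cS(s_0)=\cD(s_0)\cup\{v_1,\dots,v_n\}$, where $v_k=v_{k,E_k}$.
For an irreducible $p\in K[s_0]$ put
\[
\hat p=p\prod_{k=1}^nx_k^{-v_k(p)}.
\]
For each $v\in\cS(s_0)$ there is thus an element $h_v$, namely some $x_k$ or some $\hat p$, with $v(h_v)=1$ and $w(h_v)=0$ for all other $w\in\cS(s_0)$.

The connection between factoriality and coprimality of all seeds appears in \cite[Corollary 4.7]{GHK15}.
The following criterion replaces the infinitely many seeds by finitely many membership tests.

\begin{theorem}\label{t:criterion}
Let $G\subset A$ be a surrounding set of homogeneous elements.
Then $A$ is factorial if and only if
\begin{enumerate}
\item[(a)] the initial exchange polynomials are irreducible and pairwise non-associated in $K[s_0]$, and
\item[(b)] $\hat p\in A$ for every irreducible factor $p\in K[s_0]$ of an element of $G$.
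\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $A$ is factorial.
Each mutable $x_k$ is an atom, because its divisors are monomials.
So $x_k$ is prime, and exactly one cluster valuation is positive on it.
Hence $E_k$ has only one irreducible factor.
If $E_j$ and $E_k$ had a common factor $\pi$, then $\ord_\pi\in\cD(\mu_j\mu_ks_0)$ would be positive on both $x_j$ and $x_k$, and hence different from $v_k$.
This proves (a).
It also shows that every cluster valuation lies in $\cS(s_0)$, which gives (b).

Conversely, assume (a) and (b).
If no seed has partners, then Lemma~\ref{l:star} shows that $\cS(s_0)$ contains all cluster valuations.
In that case the $h_v$ are prime elements of $A$, and every nonzero element is a unit times a product of them.

Suppose then that some seed has partners.
Choose a shortest mutation path from $s_0$ to such a seed $s$.
Let $z$ be its extended cluster, let $i$ and $j$ be partners at $s$, and let $\pi$ be a common irreducible factor of $E_i$ and $E_j$ that does not involve $z_i$ or $z_j$.
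By (a) the path is nonempty, and by Lemma~\ref{l:star} we have $\cS(s)=\cS(s_0)$.

Write $b_j=\lambda b_i$ at $s$.
We claim that $\lambda<0$.
The last mutation of the path is at an index without partners, so it is not at $i$ or $j$.
Mutation at any other index preserves a relation $b_j=\lambda b_i$ with $\lambda>0$.
Moreover, whether $1+z^{b}$ and $1+z^{\lambda b}$ have a common factor depends only on $\lambda$: they do if and only if the numerator and denominator of $\lambda$ are odd.
So for $\lambda>0$ the indices would already be partners at the preceding seed.
This proves the claim.

Let $H=\ord_\pi\in\cD(s)$ and $h=h_H$.
In $K[s]$ we have $h=c\,\pi z^a$ for a scalar $c$ and some $a\in\bZ^m$.
Since $v_{i,\pi}(h)=v_{j,\pi}(h)=0$, we get $a_i=a_j=-1$.
The valuation $\ord_\pi\in\cD(\mu_i\mu_js)$ has value $1$ on each of $\pi$, $z_i$, and $z_j$, and value $0$ on the other $z_l$.
So it has value $-1$ on $h$, and $h\notin A$.
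In particular $h$ is not an initial variable.
Therefore $H=\ord_p$ and $h=\hat p$ for an irreducible $p\in K[s_0]$.

Choose positive integers $\sigma_l$ with $\sigma_lb_{ll'}=-\sigma_{l'}b_{l'l}$ at $s$, for all $l,l'\in[1,n]$.
Then $\sigma_jb_{jl}=\lambda\sigma_ib_{il}$ for all $l\in[1,n]$.
So we obtain a nonzero grading in $\Gamma$ by setting
\[
\deg z_i=-\lambda\sigma_i>0,\qquad\deg z_j=\sigma_j>0,\qquad\deg z_l=0\quad(l\neq i,j).
\]
Since $G$ is surrounding, some $f\in G$ has negative degree.
Write $f=\sum f_{\alpha,\beta}z_i^\alpha z_j^\beta$ in $K[s]$.
Every term has $\alpha<0$ or $\beta<0$.
By \eqref{e:expand}, its coefficient $f_{\alpha,\beta}$ is divisible by $E_i$ or by $E_j$, and hence by $\pi$.
Thus $H(f)>0$, that is, $p$ divides $f$.
As $\hat p\notin A$, this contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
For $d=1,2,\dots$ compute a basis of $V_\Lambda$ for $\Lambda=[-d,d]^m$, and let $G$ be the set of homogeneous components of its elements.
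Stop as soon as $G$ is surrounding, which is checked by linear programming \cite{Sch86}.
By Lemma~\ref{l:surround} this happens for some $d\le\gamma$.
Now test (a) and (b), using \eqref{e:vk} and Proposition~\ref{p:linear}.

The exponents of each $\hat p$ fit into a box with at most $(2\gamma+1)^m$ points.
The entries of $\tB$ have absolute value at most $2\gamma$.
Indeed, for each $k$ some generator of degree at most $\gamma$ involves a negative power of $x_k$, and $E_k$ divides its coefficient.
The time bound follows.
\end{proof}

\section{Class Groups}\label{s:class}

\subsection{Prime Divisors in the Initial Seed}
Let $0\ne u\in\bZ^m$.
Let $\pi\in K[x^{\pm1}]$ be irreducible, with all its exponents orthogonal to $u$.
For a Laurent polynomial $f$, let the \defit{$u$-component} $f^{(j)}$ be the sum of those terms of $f$ whose exponents $a$ satisfy $u\cdot a=j$.
Define
\[
v_{u,\pi}(f)=\min_j\big(j+\ord_\pi f^{(j)}\big).
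\]

To interpret this, let $e>0$ be the greatest common divisor of the entries of $u$.
Choose monomial coordinates $z,w_1,\dots,w_{m-1}$ with $\val_u(z)=e$ and $\val_u(w_i)=0$, and put $\xi=z/\pi^e$.
Then $v_{u,\pi}$ is the $\pi$-adic valuation of $K[\xi^{\pm1},w^{\pm1}]$.
It determines $u$, and it determines $\pi$ up to a unit.
The form
\[
\Omega=\dlog x_1\wedge\dots\wedge\dlog x_m=\pm\dlog\xi\wedge\dlog w_1\wedge\dots\wedge\dlog w_{m-1}
\]
has order $0$ at $v_{u,\pi}$.

Gross, Hacking, and Keel \cite{GHK15} describe the valuations in $\cS(s_0)$ by blowing up a toric variety.
A standard discrepancy computation extends this description to all cluster valuations, however distant their seeds.

\begin{proposition}\label{p:normal}
Let $v$ be a cluster valuation with $u:=(v(x_1),\dots,v(x_m))\ne0$.
Then $v=v_{u,\pi}$ for some $\pi$.
\end{proposition}

\begin{proof}
The exchange relations show that $\Omega$ is, up to sign, the logarithmic volume form of every cluster.
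So it has order $0$ at $v$.
Choose $z$ and $w$ as above.
Let $\mathfrak p$ be the prime ideal of $K[w^{\pm1}]$ on which $v$ is positive, and let $c$ be its height.
If $c=0$, the residues of the $w_i$ are algebraically independent.
Since $v(z)=e\ne0$, the form $\Omega$ then has a simple pole at $v$.
So $c\ge1$.

Choose a regular system of parameters $\pi_1,\dots,\pi_c$ at $\mathfrak p$.
Choose $\rho_1,\dots,\rho_{m-1-c}$ among the $w_i$ whose residues form a transcendence basis of the residue field $\kappa(\mathfrak p)$.
The differentials of all these elements form a basis of the module of differentials at $\mathfrak p$.
Writing $d\rho$ for the wedge product of the $d\rho_i$, we get, up to a unit at $v$,
\[
\Omega=\pi_1\cdots\pi_c\,\dlog z\wedge\dlog\pi_1\wedge\dots\wedge\dlog\pi_c\wedge d\rho .
\]
A wedge product of logarithmic differentials and regular forms has at most a simple pole at $v$.
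Hence $0\ge v(\pi_1)+\dots+v(\pi_c)-1$.
This forces $c=1$, and $\mathfrak p=(\pi)$ with $v(\pi)=1$.

Now $\xi=z/\pi^e$ has value $0$, and $\Omega$ is a unit times $d\xi\wedge d\pi\wedge d\rho$.
Since this form has order $0$, the residues of $\xi$ and the $\rho_i$ are algebraically independent.
So the residue of $\xi$ is transcendental over $\kappa(\mathfrak p)$.
Therefore $v$ is the $\pi$-adic valuation of $K[\xi^{\pm1},w^{\pm1}]$.
\end{proof}

\subsection{The Class Group from Generators}
For Laurent polynomials $g_1,\dots,g_m$, let $J(g_1,\dots,g_m)=\det(x_i\,\partial g_j/\partial x_i)$, so that $dg_1\wedge\dots\wedge dg_m=J\Omega$.

\begin{theorem}\label{t:primes}
Let $A$ be generated by a finite set $G$ of elements of degree at most $d$.
The height-one primes of $A$ containing $x_*$ correspond bijectively to the valuations $v=v_{u,\pi}$ such that
\begin{enumerate}
\item[(i)] $v(g)\ge0$ for all $g\in G$, and
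\item[(ii)] $v\big(J(g_1,\dots,g_{m-1},\pi)\big)=0$ for some $g_1,\dots,g_{m-1}\in G$.
\end{enumerate}
For each of them, $\pi$ divides a nonzero $u$-component of an element of $G$, and $0\le u_i\le m!\,(2d)^m$ for all $i$.
\end{theorem}

\begin{proof}
The ring $A=U$ is noetherian and integrally closed, hence a Krull domain.
By Proposition~\ref{p:normal}, every height-one prime containing $x_*$ has a valuation of the form $v_{u,\pi}$.

Let $v=v_{u,\pi}$ satisfy (i), and let $P$ be the prime ideal of $A$ on which $v$ is positive.
The entries of $u$ are nonnegative and vanish at the frozen indices.
As $u\neq0$, we have $x_*\in P$.
The element $\pi$ is a uniformizer for $v$, and $\Omega$ has order $0$.
So the equality in (ii) says that the residues of $g_1,\dots,g_{m-1}$ are algebraically independent.
Thus (ii) holds if and only if $\dim A/P=m-1$, that is, if and only if $P$ has height one.
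In that case $A_P$ is the valuation ring of $v$.
This gives the bijection.

Assume (i) and (ii).
Call a nonzero component $g^{(j)}$ of an element $g\in G$ \defit{leading} if $j+\ord_\pi g^{(j)}=0$.
The residue of $g$ is the sum of the residues of its leading components.
If no leading component were divisible by $\pi$, all these residues would lie in the fraction field of $K[w^{\pm1}]/(\pi)$.
That field has transcendence degree $m-2$, contradicting (ii).
So $\pi$ divides a leading component.
After multiplying $\pi$ by a monomial, we may assume that it has a nonzero constant term.
It then has degree at most $2d$.

Let $\Sigma$ be the set of all exponents of $\pi$ and of the leading components.
For $a\in\Sigma$, the entries of $a$ and the integer $u\cdot a$ have absolute value at most $2d$.
For the latter we use that $\ord_\pi g^{(j)}\le2d$.

We claim that $\Sigma$ spans $\bQ^m$.
Otherwise choose $0\ne u'\in\bZ^m$ orthogonal to $\Sigma$.
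The automorphism $x^a\mapsto2^{u'\cdot a}x^a$ fixes $\pi$, preserves $v$, and fixes every leading component.
It therefore acts trivially on the fraction field of $A/P$, which is the residue field of $v$.
But it multiplies the nonzero residue of $x^a/\pi^{u\cdot a}$ by $2^{u'\cdot a}$, for every $a\in\bZ^m$.
This contradiction proves the claim.
Cramer's rule now gives the bound on $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
Let $G$ be a basis of $V_\Lambda$ for $\Lambda=[-d,d]^m$.
It generates $A$ and has at most $(2d+1)^m$ elements.
Run through the $(2md)^{O(m^2)}$ vectors $u$ allowed by Theorem~\ref{t:primes}.
For each of them, factor the $u$-components of the elements of $G$, and test (i) and (ii) for each irreducible factor $\pi$, normalized to have a nonzero constant term.
Condition (ii) involves at most $(2d+1)^{m^2}$ determinants, each computable in time $(2md)^{O(m)}$.

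Let $(u^{(1)},\pi_1),\dots,(u^{(r)},\pi_r)$ give the distinct valuations found.
By \cite[Theorem 3.7]{PS26}, applied over the Laurent polynomial ring in the frozen variables,
\[
\Cl(A)\cong\bZ^r\big/\big\langle(u^{(1)}_k,\dots,u^{(r)}_k):k\in[1,n]\big\rangle.\qedhere
\]
\end{proof}

In Example~\ref{ex:A3}, the vectors $u=(1,0,0)$, $(0,0,1)$, and $(1,0,1)$ occur with $\pi=1+x_2$, and $u=(0,1,0)$ occurs with $\pi=1+x_1/x_3$.
Hence $\Cl(A)\cong\bZ$.

\subsection{Recognizing Generators}
The following completes the proof of Theorem~\ref{t:main}.
We use the standard algorithms for elimination, minimal primes, and normality \cite{GP08}.

\begin{proposition}\label{p:gamma}
If $A$ is locally acyclic, then one can decide without mutations whether $\gamma(A)\le d$.
\end{proposition}

\begin{proof}
Let $G$ be a basis of $V_\Lambda$ for $\Lambda=[-d,d]^m$, and let $A'=K[G]$.
Then $A'\subseteq A$ and $A'[x_*^{-1}]=K[x^{\pm1}]$.
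We have to decide whether $A'=A$.
If $G$ is not surrounding, or if $A'$ is not normal, the answer is no.
So assume that $G$ is surrounding and $A'$ is normal.

Let $\cC$ be the set of all valuations $v_{u,\pi}$ that are nonnegative on $G$.
By Proposition~\ref{p:normal}, it contains the valuation of every height-one prime of $A$ containing $x_*$.
The set $\cC$ is finite and computable.
Indeed, choose a rational $c>0$ such that the convex hull of the exponents of $G$ contains $[-c,c]^m$.
For each $u$, some exponent $a$ has $u\cdot a\le-c\|u\|_1$.
The $u$-component containing $a$ must be divisible by $\pi^{-u\cdot a}$.
So $c\|u\|_1\le2d$, and each $u$ admits only finitely many $\pi$.

Compute the minimal primes $P_1,\dots,P_r$ of $x_*A'$, and compute the center on $A'$ of each $v\in\cC$.
If some $P_i$ is not one of these centers, then $A'\ne A$.
Otherwise the valuation $w_i$ of $P_i$ lies in $\cC$.
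The center of any other $v\in\cC$ is a nonzero prime different from $P_i$, so it is not contained in $P_i$.
We can therefore find $g_i\in A'\setminus P_i$ with $v(g_i)>0$ for all $v\in\cC\setminus\{w_i\}$.

Put $f_i=g_i^N/x_*$, where $N=\max_{v\in\cC}v(x_*)$.
This Laurent polynomial has negative value at $w_i$ and nonnegative value at every other element of $\cC$.
Hence $f_i\notin A$ if and only if $w_i$ is the valuation of a height-one prime of $A$.
If this holds for all $i$, then $A\subseteq A'$ by normality of $A'$.
Conversely, it holds for all $i$ if $A'=A$.
So $r$ membership tests decide the question.
\end{proof}

\subsection{General Ground Rings}\label{ss:general}
Without the bounds, it suffices to find charts in the sense of \cite{PS26}.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Put $R=D\bP$, and let $K$ now be its field of fractions.
Write $A_K$ and $U_K$ for the algebras with scalars in $K$.
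Call an index \defit{isolated} if its column in the square exchange matrix is zero.
Let $S_0$ be the finite set of seeds obtained from the initial seed by mutations at isolated indices.
These mutations commute with all others.
At a non-isolated index the exchange polynomial is a binomial with unit coefficients.
So, by \eqref{e:expand}, mutation at such an index does not change the Gauss extension of any valuation of $K$ that is nonnegative on $R$.
Since $R$ is an intersection of valuation rings,
\begin{equation}\label{e:gauss}
U=U_K\cap\bigcap_{s\in S_0}R[s].
\end{equation}
In particular $U_K=KU=A_K$, and this algebra is finitely generated over $K$.

Enumerate finite sets of seeds $S_0\subseteq S_1\subseteq\cdots$ that exhaust all seeds.
For $S=S_i$, let $A_S$ be the $K$-algebra generated by the clusters in $S$.
Let $I$ be its ideal generated by the products $a_s$ of the variables of each cluster $s\in S$.
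Then $A_S[a_s^{-1}]=K[s]$.
Using Gr\"obner bases, test whether the ideal quotient $(x_*A_S:I)$ equals $x_*A_S$.
This says that every fraction $f$ with $fI\subseteq A_S$ lies in $A_S$.

Suppose that the test succeeds.
Every $f\in\bigcap_{s\in S}K[s]$ satisfies $fI^N\subseteq A_S$ for some $N$, and hence lies in $A_S$.
So $\bigcap_{s\in S}K[s]=A_S=U_K$.
By \eqref{e:gauss} we get $A=\bigcap_{s\in S}R[s]$.

The test does succeed for large $S$.
For then $A_S=U_K$ is a Krull domain, and by \cite[Lemma 3.2]{PS26} no height-one prime contains $I$.

Thus $A$ is an explicit finite Laurent intersection ring over $R$.
By \cite[Theorem 4.14]{PS26} it is a computable Krull domain, so its class group is computable and factoriality is decidable.
By \cite[Theorem 4.10]{PS26} all factorizations of an element are computable.
\end{proof}

\section{Final Observations}

\subsection{Beyond the Equality $A=U$}
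Theorem~\ref{t:sandwich} does not assume $A=U$.
So, for every seed, the test accepts all elements of $A$ and rejects all Laurent polynomials outside $U$, in polynomial time.
Its proof shows that it also accepts every linear combination of the $\vartheta_g(x,1)$.
Hence parts (1), (2), and (4) of Theorem~\ref{t:main} hold for $U$ in place of $A$ whenever these functions span $U$.

The test can reject elements of $U$.
For the Markov quiver, $h=(x_1^2+x_2^2+x_3^2)/(x_1x_2x_3)$ lies in $U$ \cite{MM15}.
Let $F$ be admissible with exponents in $[-1,1]^3$, and let $\alpha_i$ be its coefficient at $x_i^2/(x_1x_2x_3)$.
For a suitable orientation of the quiver, admissibility gives $\alpha_3=\eta_1\alpha_2$, $\alpha_1=\eta_2\alpha_3$, and $\alpha_2=\eta_3\alpha_1$.
These equations force all $\alpha_i$ to vanish, so $h$ is rejected.

\subsection{Open Questions}
The first question concerns the gap mentioned in the introduction.

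\begin{question}
Is $\gamma(A)$ bounded by a computable function of $\tB$ as $A$ ranges over the locally acyclic cluster algebras?
\end{question}

An explicit bound would turn parts (3) and (4) of Theorem~\ref{t:main} into bounds in terms of the exchange matrix alone.
The second question asks whether the hypothesis on $A$ in part (1) is needed at all.

\begin{question}
Is there an algorithm that decides, for an arbitrary seed, whether a given Laurent polynomial lies in the upper cluster algebra?
\end{question}

By the argument of Section~\ref{s:fact}, such an algorithm would compute all factorizations in every upper cluster algebra over a number field.

\begin{thebibliography}{CMMM25}\small

\bibitem[BFZ05]{BFZ05} A. Berenstein, S. Fomin, and A. Zelevinsky. Cluster algebras III: Upper bounds and double Bruhat cells. \emph{Duke Math. J.} 126 (2005), 1--52.

\bibitem[CKQ22]{CKQ22} P. Cao, B. Keller, and F. Qin. The valuation pairing on an upper cluster algebra. arXiv:2204.09576.

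\bibitem[CMMM25]{CMMM25} M.-W. Cheung, T. Magee, T. Mandel, and G. Muller. Valuative independence and cluster theta reciprocity. arXiv:2505.09585.

\bibitem[FZ07]{FZ07} S. Fomin and A. Zelevinsky. Cluster algebras IV: Coefficients. \emph{Compos. Math.} 143 (2007), 112--164.

\bibitem[GELS19]{GELS19} A. Garcia Elsener, P. Lampe, and D. Smertnig. Factoriality and class groups of cluster algebras. \emph{Adv. Math.} 358 (2019), 106858.

\bibitem[GHK15]{GHK15} M. Gross, P. Hacking, and S. Keel. Birational geometry of cluster algebras. \emph{Algebr. Geom.} 2 (2015), 137--175.

\bibitem[GHKK18]{GHKK18} M. Gross, P. Hacking, S. Keel, and M. Kontsevich. Canonical bases for cluster algebras. \emph{J. Amer. Math. Soc.} 31 (2018), 497--608.

\bibitem[GJ79]{GJ79} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem[GLS13]{GLS13} C. Geiss, B. Leclerc, and J. Schr\"oer. Factorial cluster algebras. \emph{Doc. Math.} 18 (2013), 249--274.

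\bibitem[GP08]{GP08} G.-M. Greuel and G. Pfister. \emph{A Singular Introduction to Commutative Algebra}. 2nd ed. Springer, 2008.

\bibitem[Len87]{Len87} A. K. Lenstra. Factoring multivariate polynomials over algebraic number fields. \emph{SIAM J. Comput.} 16 (1987), 591--598.

\bibitem[MM15]{MM15} J. P. Matherne and G. Muller. Computing upper cluster algebras. \emph{Int. Math. Res. Not.} (2015), 3121--3149.

\bibitem[Mul13]{Mul13} G. Muller. Locally acyclic cluster algebras. \emph{Adv. Math.} 233 (2013), 207--247.

\bibitem[Mul14]{Mul14} G. Muller. $\mathcal A=\mathcal U$ for locally acyclic cluster algebras. \emph{SIGMA} 10 (2014), 094.

\bibitem[Pom25]{Pom25} M. Pompili. On class groups of upper cluster algebras. arXiv:2312.03457.

\bibitem[PS26]{PS26} M. Pompili and D. Smertnig. Factoriality and class groups of upper cluster algebras and finite Laurent intersection rings: A computational approach. arXiv:2601.07520.

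\bibitem[Sch78]{Sch78} T. J. Schaefer. The complexity of satisfiability problems. \emph{Proc. 10th ACM Symposium on Theory of Computing} (1978), 216--226.

\bibitem[Sch86]{Sch86} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
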